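# Strong-Coupling Charge-Density Waves: Bound Pairs, Antiphase Walls, and an Onsager Critical Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** I consider the half-filled Holstein model on the square lattice, with quantum electrons and quantum phonons, when the pair binding energy $U$ is large compared with the hopping $t$ and the phonon frequency. I prove that it has a continuous transition at $T_c\simeq t^2/[U\ln(1+\sqrt2)]$, where the specific heat diverges logarithmically. An antiphase wall costs a free energy proportional to its length below $T_c$, and none above. The electronic gap stays open across the transition, up to temperatures of order $U$.

## 1. Introduction

The electronic theory of a charge-density wave and the statistical mechanics of its melting are usually joined by an assumption. One replaces the electrons by classical short-range forces, and trusts that nothing discarded matters at the critical point. I shall remove this assumption for the simplest microscopic model.

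The picture to be tested is the strong-coupling charge-density wave (SCDW), advocated for reconstructed metal surfaces by Tosatti [1], after McMillan and Inglesfield [2]. Its first claim is that electron pairs stay bound up to a crossover temperature $T_o\gg T_c$, so that a classical potential describes the system. Its second claim is that the transition is a continuous order-disorder one, with antiphase walls proliferating above $T_c$. In [1] both rest on physical arguments and on simulations of classical models.

For the Holstein model [3], second-order perturbation theory suggests the classical potential [4]. The quantum Monte Carlo study of Weber and Hohenadler [5] finds Ising critical behavior, and signs of bound pairs above $T_c$. The theorems I know of stay far from $T_c$. Lebowitz and Macris [6], extending Kennedy and Lieb [7], prove low-temperature order for classical phonons at large coupling. With quantum phonons, low-temperature order has been proved for a modified dispersion [8] and for Holstein-Hubbard models [9].

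At the critical point itself, Onsager behavior is known to survive small *classical, finite-range* perturbations of the Ising model. This is due to Pinson and Spencer [10] and to Giuliani, Greenblatt and Mastropietro [11], with extensions in [12,13]. Those theorems do not cover an electron-phonon Hamiltonian. Nor does perturbation theory reduce it to them, because at $T_c$ the expansion parameter $t/T$ is large, and all orders in it contribute.

In Section 2 I state the result and derive an exact classical potential, which is the main new step. The potential has infinite range and many-body terms of every order. In Section 3 I therefore give the renormalization group argument in full, following the strategy of [10,11].

## 2. The Strong-Coupling Charge-Density Wave (SCDW)

### 2.1 General remarks: the model and the result

The Hamiltonian is

$$H=-t\sum_{\langle xy\rangle,\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.})+\sum_x\big[\omega\, b_x^\dagger b_x+g\,(b_x+b_x^\dagger)\,q_x\big],\qquad q_x=n_{x\uparrow}+n_{x\downarrow}-1. \tag{1}$$

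Put $U=2g^2/\omega$ and $T_I=t^2/[U\ln(1+\sqrt2)]$. With $L$ even, the lattice $\Lambda$ is either the *even torus* $L\times L$ or the *odd torus* $(L+1)\times L$. The odd torus forces an antiphase wall into the checkerboard.

Let $Z={\rm Tr}\,e^{-\beta H}$ on the whole Fock space, $p=\lim|\Lambda|^{-1}\ln Z$, and $c_V=\beta^2\partial_\beta^2p$. The local density of states is the probability measure $\varrho$ defined by

$$\langle c_{x\uparrow}(\tau)c^\dagger_{x\uparrow}\rangle=\int \frac{e^{-\tau E}}{1+e^{-\beta E}}\,\varrho(dE).$$

**Theorem.** *For every $K\ge2$ there are $\delta_0,c,C>0$ with the following property. Let $t,\omega>0$ and $\delta=(t+\omega)/U\le\delta_0$. There is a temperature $T_c$, with $|T_c/T_I-1|\le C\delta^c$, such that the following holds for $T_I/K\le T\le\delta_0U$.*

*(i) The function $p$ is real analytic except at $T_c$. There is no latent heat, and as $T\to T_c\pm0$,*

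$$c_V=\mathcal A\,\ln\frac1{|1-T/T_c|}+\mathcal B_\pm+O\big(|1-T/T_c|^{1/10}\big),\qquad \Big|\mathcal A-\frac2\pi\ln^2(1+\sqrt2)\Big|\le C\delta^c .$$

*(ii) If $T<T_c$, then $Ze^{-p|\Lambda|}\to2$ on even tori. On odd tori,*

$$\limsup_{L\to\infty} L^{-1}\ln\big(Ze^{-p|\Lambda|}\big)\le-c\,(1-T/T_c).$$

*(iii) If $T>T_c$, then $Ze^{-p|\Lambda|}\to1$ on both kinds of torus. On even tori the Bragg intensity $|\Lambda|^{-2}\langle(\sum_x(-1)^{x_1+x_2}q_x)^2\rangle$ tends to zero.*

*(iv) Throughout the range, and uniformly in large $L$,*

$$\varrho\big([-U/100,\,U/100]\big)\le2e^{-U/200T}.$$

The limits 2 and 1 are the usual finite-size count of coexisting phases [14]. Part (iv) gives $T_o/T_c\gtrsim U^2/t^2$. No condition is placed on $\omega/t$.

From now on $U=1$ and $\kappa=\beta t^2\le K$. I also redefine $\delta=t+\omega+T$, which near $T_c$ changes it by a bounded factor. The constants $c,C$ may change from line to line.

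### 2.2 Virtual and real hops: an exact classical potential

Let $s_x=2n_{x\uparrow}-1$. On an empty or doubly occupied site, $s_x=q_x$. Let $\Pi_s$ project on a configuration $s$, and let $n(s)$ count the bonds with $s_x=s_y$.

**Proposition 1.** *Given $R$, for $\delta$ small enough,*

$${\rm Tr}\,\Pi_se^{-\beta H}=\exp\Big[p_0|\Lambda|-\kappa\, n(s)+\sum_X\Phi_X(s)\Big],\qquad \sum_{X\ni0}e^{R|X|}\sup_s|\Phi_X|\le C_R\,\delta^c, \tag{2}$$

*where $p_0=\beta/2+2\kappa-\ln(1-e^{-\beta\omega})$. The sets $X$ are connected. The terms $\Phi_X$ are real, translation covariant, and depend only on $s|_X$. For $|X|\le L/4$ they are independent of the torus and even in $s$. They extend analytically, with the same bound, to a disc of fixed relative radius around $\beta$.*

**Proof.** *Step 1: world lines.* Expand in the hopping and integrate out the oscillators. Apart from the factor $[e^{\beta/2}/(1-e^{-\beta\omega})]^{|\Lambda|}$, a periodic history of occupation numbers with $n$ hops has weight $\pm t^n\prod_xe^{-S(q_x)}$, where

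$$S(q)=\tfrac12\big|\{\tau:q(\tau)=0\}\big|+S_r(q),\qquad S_r(q)=\tfrac14\iint D(\tau-\tau')\,[q(\tau)-q(\tau')]^2 . \tag{3}$$

Here $D(\tau)=\frac\omega2\sum_{j\in\mathbb Z}e^{-\omega|\tau+j\beta|}$. It satisfies $\int_0^\beta D=1$ and $D\le\delta$. With $l=\min(\beta,1/\omega)\ge1/\delta$, it also satisfies

$$D(\tau)\ge1/(6l)\qquad\text{for }|\tau|\le l. \tag{4}$$

To continue $\beta$ to $w\beta$, rescale time. Then $t$ becomes $wt$, and $S$ becomes

$$S_w(q)=\frac w2\big|\{q=0\}\big|+\frac{w\beta}2\sum_{\nu\in2\pi T\mathbb Z}\frac{\nu^2|\hat q_\nu|^2}{\nu^2+w^2\omega^2},\qquad \hat q_\nu=T\int_0^\beta qe^{i\nu\tau}d\tau .$$

Fix a disc around $w=1$ in which $|w-1|\le1/100$ and $|S_w-S|\le S/100$.

*Step 2: virtual hops.* An *excursion* is a pair of hops across one bond, at times $0<u<v<\beta$, with two properties. No other hop touches either end of the bond in between. Both ends have $q=s$ just before $u$ and just after $v$. Thus an electron of either spin leaves a full site for an empty neighbor and returns. The fermion sign of an excursion is $+1$.

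Deleting all excursions leaves a history $\xi$, the *skeleton*. Deletion creates no new excursion, because the deleted ones lie in stretches where $q^\xi=s$. Conversely, excursions can be inserted into a skeleton exactly when, at each site $x$, their time intervals are disjoint and lie in $\{q_x^\xi=s_x\}$.

On each bond with $s_x\ne s_y$, take an independent Poisson process of excursions with complex intensity $2w^2t^2e^{-2w(v-u)}du\,dv$. Its total mass is $\tilde\kappa=w\kappa+O(t^2)$. Let $\eta_x$ be the total duration of the excursions touching $x$, and put

$$f_x=\mathbf 1(\text{insertion is allowed at }x)\;e^{w\eta_x-S_w(q_x)} .$$

The sum over histories with given $s$ equals

$$e^{\tilde\kappa(2|\Lambda|-n(s))}\int d\xi\;(\pm)(wt)^{|\xi|}\;\mathbb E\prod_xf_x , \tag{5}$$

where $|\xi|$ counts the hops of $\xi$. The *support* of $\xi$ is the set of sites where $q^\xi_x\not\equiv s_x$.

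Two bounds on $f_x$ are needed. First, $S(q_x)\ge\eta_x/2$. Also, $S_r$ is a squared seminorm, and is at most $\eta/2$ on the indicator of a set of measure $\eta$. The triangle inequality therefore gives $S(q_x^\xi)\le2S(q_x)$. Combining these,

$$|f_x|\le\exp\big[\tfrac34\eta_x-\tfrac15S(q_x^\xi)\big]. \tag{6}$$

Take norms with respect to the Poisson law whose intensity is the modulus of the one above. That intensity decays at least as $e^{-1.98(v-u)}$, so $e^{3\eta_x/4}$ is bounded in $L^{5/2}$.

Second, let $x$ lie outside the support. Two excursions overlap at $x$ with probability at most $C\beta t^4\le Ct^2$. If none overlap, Parseval's identity gives $S_w(q_x)=w\eta_x+O(\delta\eta_x^2)$. With (6) and Hölder's inequality, this yields $\|f_x-1\|_2\le C\delta^c$.

*Step 3: real hops are rare.* I claim that for every set $X$,

$$\int_{{\rm supp}\,\xi=X}d\xi\;(2t)^{|\xi|}\prod_{x\in X}e^{-S(q_x^\xi)/5}\le(C\delta^c)^{|X|}. \tag{7}$$

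A hop changes $q$ by one at both of its ends. At each end it therefore opens or closes an *arc*, meaning a maximal interval of the time circle on which $q=0$. So hops and arcs join into closed *rings*. A site with $q\equiv0$ counts as a ring without hops. Every site of $X$ lies on a ring, and the rings, labelled by spins and hop directions, determine $\xi$.

Keep a factor $e^{-S/10}$ at each site. By (3), the other half allows us to give a ring with $n$ hops the weight $(2t)^ne^{-(\text{total arc length})/20}$. Integrating over one hop time and $n-1$ arc lengths, the rings through a given site have mass at most $\beta(Ct)^n$ for $n\ge2$. For $n=0$ the mass is $2e^{-\beta/20}$. An unrestricted sum over sets of rings in $X$ is thus at most $e^{C|X|}$.

Call a ring *plain* if it has two hops and neither arc contains time zero. The other two-hop rings have mass $O(t^2)$ per site. Put $N=\delta^{-1/2}$, and mark a site $x$ in any of these cases:

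- (A) It lies on a ring that is not plain.
- (B) $S(q_x^\xi)\ge N/12$.
- (C) It lies on two plain rings whose arcs are within distance $N$.

Every site of $X$ is marked or has a marked neighbor. To see this, suppose that $x$ is an exception, and take a plain ring through it. That ring is not an excursion, so at one of its two sites, say $y$, the charge takes the value $-s_y$. Since (A) fails at $y$, we have $q_y(0)=s_y$. Hence some arc at $y$ separates a stretch with $q=1$ from a stretch with $q=-1$.

Since (B) and (C) fail, this arc is shorter than $N/6$ and both stretches are longer than $N$. A time window of length $l$ then contains a length $N$ of each stretch. By (4),

$$S_r(q^\xi_y)\ge\frac1{24\,l}\int_{\rm window}N\big[(1-q)^2+(1+q)^2\big]\,d\tau\ge\frac N{12},$$

which contradicts the failure of (B).

It follows that at least $|X|/15$ sites carry the same mark. Each case gives a small factor.

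- For (A), multiply each ring that is not plain by $\delta^{-\max(n,1)/4}$. The mass per site stays bounded, because $\beta t^3\delta^{-3/4}\le K\delta^{1/4}$ and $\beta\ge1/\delta$. A ring visits at most $\max(n,1)$ sites, so we gain $\delta^{|X|/60}$.
- For (B), the factors $e^{-S/10}$ give $e^{-cN|X|}$.
- For (C), select at least $|X|/75$ pairwise nonadjacent marked sites, in at most $2^{|X|}$ ways. They share no plain ring. At each of them the two close rings have joint mass at most $C\beta t^4N\le C\delta^{3/2}$.

This proves (7).

*Step 4: polymers.* In (5), write $f_x=1+(f_x-1)$ outside the support and expand. Split the union of the support and the chosen sites into connected components $Y$. Different components share no bond, so the Poisson average factorizes. The sign also factorizes, since hops in different components are even operators on disjoint modes. We obtain a gas of mutually nonadjacent polymers with weights $\rho_Y(s)$.

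Replacing the complex Poisson measure by the positive one costs $C^{|Y|}$. Each bond variable enters at most two site factors. Finner's inequality [15] then bounds the average of their product by the product of their $L^2$ norms. Steps 2 and 3 give $|\rho_Y|\le(C\delta^c)^{|Y|}$.

The cluster expansion [16] now gives (2), with $X$ the union of the polymers in a cluster and their neighbors. The difference $\tilde\kappa-w\kappa$ is included in $\Phi$.

Finally, on a set that does not wind around the torus, the map $c_{x\sigma}\to(-1)^{x_1+x_2}c_{x\sigma}^\dagger$ reverses $s$ and $q$. It preserves the sign and the action of each history. Hence $\Phi_X$ is even. ∎

The retarded term $S_r$ is what suppresses the tunneling of whole pairs in Step 3. It vanishes as $\omega\to\infty$, where (1) becomes the attractive Hubbard model and has no charge order at $T>0$ [5]. Some upper restriction on $\omega$ is therefore necessary.

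### 2.3 The electronic gap: open on both sides of $T_c$

To prove (iv), insert $c^\dagger_{x\uparrow}$ at time $\beta/4$ and $c_{x\uparrow}$ at time $3\beta/4$. Treat them as hops with a single end, belonging to the skeleton. Besides rings there is now one open chain joining them, whose arcs have total length at least $\beta/2$.

Mark the sites of this chain as (A). Including the factor used for that case, its mass is at most

$$e^{-\beta/80}\sum_{n\ge0}(Ct)^n\delta^{-(n+1)/4}\le e^{-\beta/100}.$$

The polymer $Y$ containing $x$ thus has weight at most $e^{-\beta/100}(C\delta^c)^{|Y|}$. By the cluster expansion, excluding the other polymers from its neighborhood changes their partition function by at most a factor $e^{C|Y|}$.

Summing over $Y$, the trace with insertions is at most $e^{-\beta/100}\,{\rm Tr}\,\Pi_se^{-\beta H}$ in modulus, for each $s$. Summing over $s$,

$$\int\frac{\varrho(dE)}{2\cosh(\beta E/2)}\le e^{-\beta/100},$$

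which implies (iv).

## 3. The Order-Disorder Transition

### 3.1 Antiphase walls as fermions

Drop from (2) the terms with $|X|>L/4$. This changes each weight by a factor $1+O(e^{-cL})$.

The bonds with $s_x=s_y$ form, on the dual lattice, a subgraph with even degrees: the *walls*. Their winding numbers modulo 2 are $(0,0)$ on the even torus and $(0,1)$ on the odd one. Each such subgraph comes from exactly two configurations $s$.

Put Grassmann variables $\psi^1,\psi^2,\chi^1,\chi^2$ on each dual site, with boundary signs $\theta=(\theta_1,\theta_2)$, where $+$ means periodic. For a dual edge $e$, let $E_e$ be $\psi^1_x\psi^2_{x+e_1}$ or $\chi^1_x\chi^2_{x+e_2}$. Define

$$\mathcal S=\sum_ez_eE_e+\sum_x\big(\psi^1\psi^2+\chi^1\chi^2+\chi^1\psi^1+\chi^2\psi^1+\psi^2\chi^1+\chi^2\psi^2\big)_x .$$

Normalize the integral to be 1 at $z_e=0$. The classical Pfaffian formula [17,11] states that $\int_\theta e^{\mathcal S}$ is the sum over even subgraphs of

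$$(-1)^{a+a'+aa'}\,\theta_1^a\theta_2^{a'}\prod_e z_e ,$$

where $(a,a')$ are the winding numbers. Inserting the wall indicators $n_e$ of distinct edges therefore amounts to inserting $\prod z_eE_e$. We take $z_e=z=e^{-\kappa}$.

Being even, $\Phi_X$ is a multilinear polynomial $\sum_Bw_{X,B}\prod_{e\in B}n_e$ in the indicators of a spanning tree of $X$, with $\sum_B|w_{X,B}|\le3^{|X|}\sup|\Phi_X|$. Absorb the constant terms into $p_0$, and call the result $p_1$.

The exponential of the remaining terms is $\prod_{X,B}[1+(e^{w_{X,B}}-1)\prod_{e\in B}n_e]$. Expand this product and group the factors into families connected by overlap of the sets $B$. Since $E_e^2=0$, its Grassmann form is $e^{W}$, where

$$W=\sum_{\text{connected families}}\ \prod(e^{w_{X,B}}-1)\prod_{e\in\bigcup B}zE_e .$$

With $\mathcal Z_\theta=\int_\theta e^{\mathcal S+W}$, the truncated model has partition functions

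$$Z_{\rm even}=\tfrac12e^{p_1|\Lambda|}\sum_\theta\mathcal Z_\theta,\qquad Z_{\rm odd}=-\tfrac12e^{p_1|\Lambda|}\sum_\theta\theta_2\mathcal Z_\theta . \tag{8}$$

I shall construct $\kappa_c$ and prove that, for $\mu=\kappa-\kappa_c\ne0$,

$$\mathcal Z_\theta=e^{(p-p_1)|\Lambda|}\big[\sigma_\theta+O(e^{-c|\mu|L})\big]. \tag{9}$$

Here $\sigma_{++}={\rm sign}\,\mu$, the other three $\sigma_\theta$ equal 1, and the prefactor of the error may depend on $T$. Equations (8) and (9) give all the statements about $Z$ in (ii) and (iii).

### 3.2 One Gaussian integration: temperatures away from $T_c$

A *field* is a Grassmann variable with $i\le2$ forward differences applied to it. Its dimension is $\frac12+i$. A *potential* $V$ is a translation invariant array of coefficients on $\mathbb Z^2$ for monomials of even degree $n\ge2$ in the fields. It defines a polynomial on a torus by extending the variables with the signs $\theta$ and summing the first point over one period. Put

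$$\|V\|_{\ell,h,r}=\ell^2\sum_{\text{first point at }0}|\text{coefficient}|\;h^n\,\ell^{-\dim}\,e^{\mathfrak t/r},\qquad \ell,r\ge1 .$$

Here $\dim$ is the total dimension of the monomial, and $\mathfrak t$ is the length of the shortest lattice tree containing its points.

For any fixed $h$, take $R$ large in (2). Summing each connected family along a spanning tree gives $\|W\|_{1,h,1}\le\varepsilon$, where $\varepsilon$ will denote a bound of the form $C\delta^c$. The torus and planar versions of $W$ differ only by families of total size at least $L/4$. Their difference has norm $O(e^{-cL})$.

Consider translation invariant covariances $\Gamma$ such that, for $0\le i\le4$,

$$\int|k|^i\|\hat\Gamma(k)\|\,d^2k\le\gamma\,\ell^{-1-i},\qquad \sum_x\|\nabla^i\Gamma(x)\|\,e^{|x|_1/r}\le\alpha\,\ell^{1-i}. \tag{10}$$

**Lemma 2.** *Let $h\ge h_0(\gamma)$, and let $\alpha\|V\|$ be small, where $\|V\|=\|V\|_{\ell,h,r}$.*

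*(a) The Gaussian convolution $\ln\mathbb E_\Gamma e^{V(\cdot+\psi)}$ consists of a constant $e_1+e_2$ per site and a potential $\mathcal EV+\mathcal N(V)$. The terms $e_1$ and $\mathcal EV$ are linear in $V$, and*

$$\ell^2|e_1|+\|\mathcal EV\|_{\ell,h/2,r}\le\|V\|,\qquad \ell^2|e_2|+\|\mathcal N(V)\|_{\ell,h/2,r}\le C\alpha\|V\|^2 .$$

*All terms are analytic in $V$ and in parameters of $\Gamma$.*

*(b) Suppose two covariances satisfy the first bound in (10), and their difference satisfies it with $\gamma'$ in place of $\gamma$. Then their values of $e_1$ differ by at most $C\gamma'\ell^{-2}\|V\|$.*

*(c) For fixed $\Gamma$ and large $L$, part (a) holds on each torus. The output differs from the planar one by $O(e^{-L/8r})$, in the norm with $r$ doubled.*

**Proof.** I use the Battle-Brydges-Federbush formula; see [11, Eq. (3.7)] and [18]. It writes the truncated expectation of $m$ monomials as a sum over spanning trees of contractions. Up to a sign, each tree contributes the product of its covariances times an average of Pfaffians over the other integrated fields. The Pfaffian entries are covariances multiplied by the entries of a positive semidefinite matrix with unit diagonal.

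Rescale each field by $\ell^{\dim}$. Split each entry of $\hat\Gamma$ into two square roots. The Gram-Hadamard inequality and (10) then bound a Pfaffian of $n'$ fields by $(C\gamma)^{n'/2}$. Choose $h$ so that $h/2+4(C\gamma)^{1/2}\le3h/4$.

A monomial of degree $n$ that carries $d$ tree lines then contributes at most

$$d!\binom nd(3h/4)^{n-d}\le d!\,(4/h)^dh^n .$$

Cayley's formula gives $\sum_{\rm trees}\prod d!\le8^mm!$. The length $\mathfrak t$ of an output monomial is at most the total length of the inputs and the tree lines. Summing positions from the leaves with (10), the term of order $m$ is at most $C^m\alpha^{m-1}\|V\|^m$. This proves (a).

For (b), interpolate linearly between the covariances and differentiate the Pfaffian. This produces at most $n'^2$ terms, which the spare factor 4 absorbs.

On a torus, the covariance is $\Gamma_\theta$, the signed sum of $\Gamma$ over periodic images. For a tree line, the sum over images becomes the sum over all positions in $\mathbb Z^2$. So only the Pfaffian entries change. Their Gram constants are Riemann sums for (10), and obey the same bound for large $L$.

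Terms of total length above $L/4$ gain $e^{-L/8r}$ when $r$ is doubled. In the other terms, $\Gamma_\theta-\Gamma=O(e^{-L/2r})$ in every entry, and we interpolate as in (b). This proves (c). ∎

A translation invariant Gaussian integral factorizes over momenta. Each pair $\{k,-k\}$ gives a determinant, and each $k\equiv-k$ gives a Pfaffian. For $\mathcal S$ these are, respectively,

$$\Delta(k)=(1+z^2)^2-2z(1-z^2)(\cos k_1+\cos k_2)\qquad\text{and}\qquad 2-v_1v_2,$$

where $v_j=1+ze^{ik_j}$. For $0<z\le1$ all factors are positive, except the one at $k=0$. That factor occurs only for $\theta=(+,+)$. It has the sign of $\kappa-\kappa_I$, where $\kappa_I=\ln(1+\sqrt2)$ and $z_I=e^{-\kappa_I}=\sqrt2-1$.

If $|\kappa-\kappa_I|$ exceeds any fixed number, the covariance of $\mathcal S$ decays exponentially, and Lemma 2 applies to $W$ directly. The Riemann sums of the analytic function $\ln\Delta$ converge exponentially fast. This proves (9) and the analyticity of $p$ in that range.

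It remains to treat a small neighborhood of $\kappa_I$, whose size must not depend on $\varepsilon$.

### 3.3 Infinitely many integrations: locating $T_c$

Complete the square in $\chi$ and integrate it out with Lemma 2. The shift of $\chi$ is an exponentially decaying convolution of $\psi$, so it costs only a constant factor in $h$ for $r\ge r_0$, with $r_0$ fixed and large. The Gaussian normalization is $1+O(e^{-cL})$.

Apart from an analytic constant per site, the weight is now $\exp(-\frac12\psi A_z\psi+W')$, with $\|W'\|_{1,h,r_0}\le\varepsilon$. Writing $\bar v_j=1+ze^{-ik_j}$,

$$A_z(k)=\begin{pmatrix}\bar v_2^{-1}-v_2^{-1}&v_2^{-1}+\bar v_2^{-1}-v_1\\ \bar v_1-v_2^{-1}-\bar v_2^{-1}&v_2^{-1}-\bar v_2^{-1}\end{pmatrix},\qquad \det A_z=\frac{\Delta}{v_2\bar v_2}.$$

At $k=0$ this matrix is $m_0\mathsf J$, where

$$\mathsf J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad m_0=\frac2{1+z}-(1+z).$$

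At $\kappa_I$ we have $m_0=0$, $dm_0/d\kappa=2z_I$, and $\det A_{z_I}=z_I^2|k|^2+O(|k|^4)$.

Call a potential *local* if it is a combination of the mass term $M=-\sum_x\psi_x^1\psi_x^2$ and the eight terms $\sum_x\psi^a_x\nabla_{j}\psi^{a'}_x$. Let $\zeta$ be a small real combination of those eight, to be chosen. Define the reference matrix $A$ by

$$-\tfrac12\psi A\psi=-\tfrac12\psi A_{z_I}\psi+\zeta .$$

Then $A(0)=0$. The function $d=\det A$ is real and even, with $d(k)=Q(k)+O(|k|^4)$ for a quadratic form $Q$ within $O(|\zeta|)$ of $z_I^2|k|^2$. In a fixed complex strip,

$${\rm Re}\,d(k+iy)\ge c|k|^2-C|y|^2. \tag{11}$$

Fix a scale factor $\lambda\ge4$. Put $\varphi_0=1$, $\varphi_j=\exp(-\lambda^{2j}d)$ for $j\ge1$, and

$$\hat\Gamma_j=(\varphi_j-\varphi_{j+1})A^{-1}.$$

Each $\hat\Gamma_j$ is analytic in the strip, since $A^{-1}={\rm adj}A/d$. Because $\|A^{-1}\|\le C/|k|$, the first bound in (10) holds for $\ell=\lambda^j$, with $\gamma$ independent of $j$ and $\lambda$. Shift $k$ by imaginary amounts of order $1/\ell$ and use (11). This gives the second bound, with $r=r_0\ell$ and $\alpha=\alpha(\lambda)$. Write $\|\cdot\|_j=\|\cdot\|_{\lambda^j,h,r_0\lambda^j}$.

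**Lemma 3.** *Every potential can be rewritten, without changing its polynomial, as $\mathcal LV+\mathcal RV$. Both maps are linear, $\mathcal LV$ is local, and every monomial of $\mathcal RV$ has dimension at least 3. With $\ell=\lambda^j$ and $C_0$ independent of $\lambda$,*

$$\|\mathcal LV\|_j\le C_0\|V\|_{\ell,h/2,r_0\ell},\qquad \|\mathcal RV\|_{j+1}\le C_0\lambda^{-1}\|V\|_{\ell,h/2,r_0\ell}.$$

**Proof.** Only $\psi\psi$, $\psi\nabla\psi$ and $\psi\psi\psi\psi$ have dimension below 3. Move their fields to the first point along a shortest tree. Each move produces at most $\mathfrak t$ remainder terms with one more difference, and does not increase $\mathfrak t$. For $\psi\psi$, repeat the move on the remainder. The quartic term at a single site vanishes, because $\psi$ has only two components. What remains at a single site is $\mathcal LV$.

These operations cost at most $C(1+\mathfrak t/\ell)^2$. This is absorbed when the weight $e^{\mathfrak t/r_0\ell}$ is dropped, or weakened to $e^{\mathfrak t/\lambda r_0\ell}$. Passing from $(\ell,h/2)$ to $(\lambda\ell,h)$ multiplies a monomial by $2^n\lambda^{2-\dim}$. For $\dim\ge\max(3,n/2)$ this is at most $64/\lambda$. ∎

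The vanishing of the local quartic term is the mechanism of [10,11]. I organize the iteration as a stable manifold problem, as in [19].

Let $Q_z=-\frac12\psi(A_z-A_{z_I})\psi$ and $Q'=\mathcal RQ_z$. Then $\|Q'\|_j\le C|\kappa-\kappa_I|\lambda^{-j}$. Since $\mathcal E$ leaves quadratic potentials unchanged, integrating $\Gamma_0,\dots,\Gamma_{j-1}$ gives $V_j=P_j+Q'+I_j$, where

$$P_0=\mathcal LQ_z-\zeta,\qquad I_0=W',$$

$$P_{j+1}=P_j+\mathcal L\mathcal E_jI_j,\qquad I_{j+1}=\mathcal R\mathcal E_jI_j+\mathcal N_j(V_j). \tag{12}$$

Here $\|\mathcal N_j(V)\|_{j+1}\le C\|V\|_j^2$. Fix $\lambda$ so that $C_0\lambda^{-1/2}\le1/4$.

First ignore the prescribed $P_0$, and set instead

$$P_j=-\sum_{i\ge j}\mathcal L\mathcal E_iI_i .$$

The norm of a local potential increases with $j$. Hence, if $\|I_j\|_j\le2\varepsilon\lambda^{-j/2}$ for all $j$, then $\|P_j\|_j\le4C_0\varepsilon\lambda^{-j/2}$. For $\kappa-\kappa_I=O(\varepsilon)$, the second equation in (12) is then a contraction on this ball of sequences.

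Its fixed point determines a real local potential $P_0^*(\kappa,\zeta)$ of norm at most $4C_0\varepsilon$. It is continuous in $(\kappa,\zeta)$, being a uniform limit of continuous iterates.

We now require $\mathcal LQ_z-\zeta=P_0^*(\kappa,\zeta)$. The mass component of this equation prescribes $m_0$, which is a local coordinate for $\kappa$. The other components prescribe $\zeta$. Brouwer's theorem gives a solution in a box $|m_0|\le C\varepsilon$, $|\zeta|\le C'\varepsilon$.

Call this solution $(\kappa_c,\zeta)$, and keep $\zeta$ fixed from now on. Then

$$\kappa_c=\kappa_I+O(\varepsilon),\qquad \|V_j\|_j\le C\varepsilon\lambda^{-j/2}\quad\text{at }\kappa=\kappa_c. \tag{13}$$

Next let $\kappa=\kappa_c+\mu$, with $\mu$ complex, and run (12) forward. Measure the deviation from the critical trajectory by

$$y_j=\|\Delta P_j\|_j+\|\Delta Q'\|_j+2C_0\|\Delta I_j\|_j .$$

Then $y_0\le C|\mu|$ and $y_{j+1}\le\lambda y_j(1+C\varepsilon\lambda^{-j/2}+Cy_j)$. By induction, $V_j(\mu)$ is analytic, and $y_j\le C\lambda^j|\mu|$, on the disc $|\mu|\le c\lambda^{-j}$.

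Differentiate (12) at $\mu=0$. By (13), $\|\dot I_{j+1}\|_{j+1}\le\|\dot I_j\|_j+C\varepsilon\lambda^{j/2}$. Since $\dot I_0=O(\varepsilon)$, this gives $\|\dot I_j\|_j\le C\varepsilon\lambda^{j/2}$. Now $\|M\|_j$ is of order $\lambda^j$, so the mass coefficient of $\dot P_j$ has increments $O(\varepsilon\lambda^{-j/2})$. It converges to a real number

$$b=2z_I+O(\varepsilon),$$

and $\|\dot V_j-bM\|_j\le C\lambda^{j/2}$. Taylor's formula, on half the disc, gives

$$\|V_j(\mu)-b\mu M\|_j\le C\big(\lambda^{-j/2}+\lambda^{2j}|\mu|^2\big). \tag{14}$$

### 3.4 The last scale: a logarithmic specific heat

Fix a small real $\mu_0\ne0$, and let $|\mu-\mu_0|\le|\mu_0|/10$. Stop the iteration at the first $J$ with $\ell=\lambda^J\ge|\mu_0|^{-4/5}$. Put

$$m=b\mu,\qquad \varphi=\varphi_J,\qquad u=\ell|\mu_0|\asymp|\mu_0|^{1/5}.$$

By (14), $V'=V_J-mM$ has norm $O(u^2)$.

The remaining Gaussian weight has matrix $A/\varphi$. This is also true for the mode $k=0$, where $\varphi=1$ and every $\hat\Gamma_j$ vanishes. Absorb $mM$ into this weight. The overall normalization is then the Gaussian integral of $A+m\varphi\mathsf J$, and the last covariance is

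$$\hat\Gamma^{(m)}=\varphi\,(A+m\varphi\mathsf J)^{-1}.$$

The determinant is

$$F=\det(A+m\varphi\mathsf J)=d+m\varphi\,(A_{12}-A_{21})+m^2\varphi^2 .$$

The function $A_{12}(k)-A_{21}(k)=A_{12}(k)+A_{12}(-k)$ is $O(|k|^2)$.

For real $k$ and $|y|\le c|m|$, we have ${\rm Re}\,F(k+iy)\ge c(|k|+|m|)^2$. Indeed, when $|k|\ge C|m|$ the first term dominates, by (11). Otherwise $\varphi=1+O(u^2)$, and ${\rm Re}\,m^2\ge|m|^2/2$. Hence

$$\|\hat\Gamma^{(m)}(k+iy)\|\le\frac{Ce^{-c\ell^2|k|^2}}{|k|+|m|}. \tag{15}$$

This gives the first bound in (10), with $\gamma$ again independent of $\lambda$. Plancherel's identity on the shifted contours gives

$$\sum_x\|\nabla^i\Gamma^{(m)}(x)\|^2e^{c|m||x|_1}\le C\ell^{-2i}\ln(1/u).$$

By Cauchy-Schwarz, the second bound in (10) holds with $r=C/|m|$ and $\alpha=Cu^{-1}\ln(1/u)$. So $\alpha\|V'\|$ is small once $|\mu_0|$ is below a constant independent of $\varepsilon$, and Lemma 2 applies.

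For real $\mu$ we can now prove (9). The torus and planar iterations start exponentially close. They consist of finitely many steps, each Lipschitz in the norms with $r$ doubled. By Lemma 2(c), their constants per site differ by $O(e^{-c|\mu|L})$. The Riemann sums of $\ln F$ converge at the same rate.

As for the signs, $F>0$ for real $k$. The Pfaffians at the three nonzero points $k\equiv-k$ are close to those of $A_{z_I}$, hence positive. The Pfaffian at $k=0$ is $m$. This gives (9), with

$$p=p_2(\kappa)+\sum_{j<J}e^{(j)}(\mu)+e_1+e_2+\mathcal G(b\mu),\qquad \mathcal G(m)=\frac12\int\frac{d^2k}{(2\pi)^2}\ln F. \tag{16}$$

Here $p_2$ is analytic at $\kappa_c$, $e^{(j)}$ is the constant from step $j$, and $e_1,e_2$ come from the last step. The right side is analytic near $\mu_0$, so $p$ is analytic there.

Which term is singular? I compute the third derivative at $\mu_0$, with $J$ fixed.

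*Earlier scales.* The constant $e^{(j)}$ is analytic and $O(\lambda^{-2j})$ on $|\mu|\le c\lambda^{-j}$. By Cauchy's estimate, the third derivatives sum to $O(\ell)$.

*The last scale.* Let $e_1^0$ be $e_1$ computed with the massless covariance $\hat\Gamma^{(0)}=\varphi A^{-1}$. It is analytic and $O(\ell^{-2})$ on $|\mu|\le c/\ell$, so it also contributes $O(\ell)$. We have $\hat\Gamma^{(m)}-\hat\Gamma^{(0)}=-m\,\hat\Gamma^{(m)}\mathsf J\,\hat\Gamma^{(0)}$. By (15), Lemma 2(b) applies with $\gamma'=Cu\ln(1/u)$. Therefore

$$|e_1-e_1^0|+|e_2|\le C\ell^{-2}u^3\ln(1/u)\le C\mu_0^2\,u^{1/2}.$$

Cauchy's estimate around $\mu_0$ bounds the third derivative of these terms by $C|\mu_0|^{-9/10}$.

*The determinant.* Since $F$ is quadratic in $m$,

$$\partial_m^3\ln F=2(F'/F)^3-3F'F''/F^2 .$$

Put $\rho=|k|+|m|$ and $\eta=\ell^2|k|^2+\rho$. For $|k|\le1/\ell$,

$$F=(Q+m^2)(1+O(\eta)),\qquad F'=2m+O(\rho\eta),\qquad F''=2+O(\eta).$$

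So $\partial_m^3\ln F$ differs from $\partial_m^3\ln(Q+m^2)$ by $O(\eta\rho^{-3})$. For $|k|\ge1/\ell$, both are $O(|k|^{-3})$. Integrating,

$$\mathcal G'''(m)=\frac12\int_{\mathbb R^2}\frac{d^2k}{(2\pi)^2}\,\partial_m^3\ln(Q+m^2)+O(\ell)=-\frac1{2\pi m\sqrt{\det Q}}+O(\ell).$$

Collecting the three contributions, for all small real $\mu\neq0$,

$$\frac{d^3p}{d\kappa^3}=-\frac{\mathcal A_0}{\mu}+O(|\mu|^{-9/10}),\qquad \mathcal A_0=\frac{b^2}{2\pi\sqrt{\det Q}}=\frac2\pi+O(\varepsilon). \tag{17}$$

Integrate once and use $c_V=\kappa^2d^2p/d\kappa^2$. This gives the expansion in (i), with $\mathcal A=\kappa_c^2\mathcal A_0$.

Finally, apply (16) at $\mu_0$ and at $-\mu_0$, with the same $J$. The terms $p_2$, $e^{(j)}$ and $e_1^0$ are analytic across zero, with total second derivative $O(J)$. The first derivatives of the other terms tend to zero with $\mu_0$. In particular, $\mathcal G'=O(\ell^{-2}+|m|\ln(1/u))$.

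Hence $p'(\mu_0)-p'(-\mu_0)\to0$. Since $p$ is convex in $\beta$, it is differentiable at $T_c$. This completes (i).

### 3.5 Free walls destroy the Bragg peak

Fix $T>T_c$. The derivation of (9) uses finitely many analytic steps. It therefore holds uniformly under any sufficiently small complex, even, translation invariant change of $\Phi$, measured in the norm of (2).

Add $\vartheta\sum_xs_xs_{x+ne_1}$ to the exponent, with $|\vartheta|\le c_Te^{-2Rn}$. Take the logarithm of (8), and apply Cauchy's estimate in $\vartheta$. We find that on *both* kinds of torus,

$$(-1)^n\langle s_0s_{ne_1}\rangle=G(n)+o(1)\qquad\text{uniformly for }|n|\le c'L. \tag{18}$$

Here $c'>0$ depends on $T$, and $G$ does not depend on the torus. As a limit of positive definite functions, $G$ is the Fourier transform of a probability measure $\nu$.

On the odd torus, the left side of (18) is the Fourier transform of a probability measure on the odd multiples of $\pi/(L+1)$. Multiply momenta by $L+1$, and take a vague subsequential limit $\nu_\infty$. It is a finite positive measure on the odd multiples of $\pi$.

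Sum (18) against $(L+1)^{-1}\phi(n/(L+1))$, with $\phi$ smooth and supported in $(-c',c')$. In the limit,

$$\int\hat\phi\,d\nu_\infty=\nu(\{0\})\,\hat\phi(0).$$

So the Fourier transform of $\nu_\infty$ equals the constant $\nu(\{0\})$ near the origin. A positive measure with this property is concentrated at zero, where $\nu_\infty$ has no mass. Hence $\nu(\{0\})=0$.

On the even torus, convexity and translation invariance give

$$\Big\langle\Big(|\Lambda|^{-1}\sum_x(-1)^{x_1+x_2}s_x\Big)^2\Big\rangle\le\Big\langle\Big(n^{-1}\sum_{j<n}(-1)^js_{je_1}\Big)^2\Big\rangle .$$

As $L\to\infty$ and then $n\to\infty$, the right side tends to $\nu(\{0\})=0$. The same holds for down spins, and $q_x$ is the average of $2n_{x\uparrow}-1$ and $2n_{x\downarrow}-1$. This completes (iii), and the proof of the Theorem.

### 3.6 What remains open

Below $T_c$, I have characterized the ordered phase by its twofold degeneracy and its wall tension. I have not derived the Bragg intensity there, nor its expected exponent. That would require extending the spin correlation results of [13] to potentials such as (2).

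The constant $\delta_0$ is small and has not been estimated, so the Theorem says nothing about intermediate or weak coupling. It also concerns a two-dimensional model with two ordered patterns. The reconstruction of W(001) has four, and its critical exponents need not be those found here.
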